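\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RRdh}{\RR^d_+}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Hinf}{H^\infty}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\underline a}
\newcommand{\ua}{\overline a}

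\begin{document}

\title[Critical exponents and sharp bounds for the Laplacian]{The Laplacian on weighted Sobolev spaces on the half-space: critical exponents, general weights and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the shifted Dirichlet and Neumann Laplacian on the half-space have a bounded $\Hinf$-calculus on $W^{k,p}$ with the weight $x_1^\gamma$ and the natural compatibility conditions. At every second critical exponent $\gamma=jp-1$ in the relevant range the calculus is bounded and the domain is the usual one. At the others the norm of the heat semigroup blows up as $t\downarrow0$.

We obtain two-sided bounds for the semigroup and for the constant of the calculus of $\lambda-\Delta$. At the threshold exponent the former grows like $(\log t)^{1/p'}$, as conjectured by Roodenburg, and the latter like $\log(1/\lambda)$. The characterisation and the bounds are proved for a large class of weights depending on the distance to the boundary.
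\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A bounded $\Hinf$-calculus is a standard route to maximal regularity for deterministic and stochastic parabolic equations. For boundary value problems one wants this calculus on Sobolev spaces whose weight vanishes at the boundary. Such weights allow derivatives of the solution to blow up, as in Krylov's theory \cite{Kr99}. They also reduce the number of compatibility conditions, which cannot be avoided in unweighted spaces \cite{DD11}.

Consider the half-space $\RRdh=\RR_+\times\RR^{d-1}$ with the weight $w_\gamma(x)=x_1^\gamma$. Lindemulder and Veraar \cite{LV} obtained the calculus for the Dirichlet Laplacian on $L^p(\RRdh,w_\gamma)$ beyond the Muckenhoupt range. Lindemulder, Lorist, Roodenburg and Veraar \cite[Theorems 1.1 \& 1.2]{LLRV} treated both boundary conditions on $W^{k,p}(\RRdh,w_\gamma)$, for those $\gamma$ which require no compatibility conditions. They discovered that the heat semigroup may grow polynomially and found the rate up to a factor $t^\eps$. Roodenburg \cite[Theorem 1.1]{Ro} removed this factor and, by imposing compatibility conditions, extended the range down to $\gamma>-1$.

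The theorems in \cite{LLRV,Ro} exclude the critical exponents $\gamma=jp-1$ with $j\in\NN_1$, at which Hardy's inequality fails. In \cite[Remarks 1.3(iii) \& 4.3]{LLRV} it is indicated that interpolation reaches one of them in the Dirichlet case, with a modified domain. In \cite[Remark 1.2(ii)]{Ro} it is conjectured that the semigroup has norm $(1+\log(1+t))^{1/p'}$, up to constants, at the critical exponent where growth sets in. The polynomial estimates are expected there to persist at the larger critical exponents. Both papers also predict a bounded semigroup for weights that are constant far from the boundary.

The present paper settles these questions. Its contributions are the following.
\begin{enumerate}[(i)]
\item We treat all critical exponents. Their behaviour depends on the parity of $k-j$, so that the expected estimates hold for large times but may fail for small times.
\item We find the size of the constant in the $\Hinf$-calculus as a function of the shift. At the threshold exponent it is of larger order than the resolvent bound.
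\item We replace $w_\gamma$ by a general weight $w(x_1)$. We give a necessary and sufficient condition for the calculus and two-sided formulas for the bounds.
\end{enumerate}

\subsection{Main results}
Throughout, $p\in(1,\infty)$, $k\in\NN_0$, $d\in\NN_1$, and $X\neq\{0\}$ is a UMD Banach space, for instance $X=\CC$. The boundary condition is encoded by a parity:
\[
\sigma=1\quad\text{(Dirichlet)},\qquad\sigma=0\quad\text{(Neumann)}.
\]
A weight $w:\RR_+\to(0,\infty)$ is regarded as a function of $x_1$, and $w':=w^{1-p'}$. The space $W^{k,p}(w)=W^{k,p}(\RRdh,w;X)$ consists of all distributions $u$ with
\[
\|u\|_k:=\Big(\sum_{|\alpha|\le k}\int_{\RRdh}\|\partial^\alpha u(x)\|_X^p\,w(x_1)\dd x\Big)^{1/p}<\infty .
\]
For $0\le j<k$ the trace of $\partial_1^ju$ is defined if $y\mapsto y^{k-1-j}$ belongs to $L^{p'}((0,1),w')$, see Section \ref{sec:spaces}. For $w_\gamma$ this means $j<k-\frac{\gamma+1}p$. We put
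\[
W^{k,p}_\sigma(w):=\big\{u\in W^{k,p}(w):\operatorname{Tr}\partial_1^ju=0\text{ whenever $j+\sigma$ is odd and this trace is defined}\big\}.
\]
Let $\Delta_\sigma$ be the Laplacian on $W^{k,p}_\sigma(w)$ with domain $W^{k+2,p}_\sigma(w)$. For power weights these are the spaces and operators of \cite{Ro}. In the range of \cite{LLRV} one has $W^{k,p}_\sigma(w_\gamma)=W^{k,p}(w_\gamma)$, and the domain carries only the Dirichlet or Neumann condition.

With $G_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/4z}$ and $x=(x_1,\tilde x)$, the heat semigroup is
\begin{equation}\label{eq:T}
T_\sigma(z)u(x):=\int_{\RRdh}\big[G_z(x_1-y_1,\tilde x-\tilde y)+(-1)^\sigma G_z(x_1+y_1,\tilde x-\tilde y)\big]u(y)\dd y .
\end{equation}
We write $\|T_\sigma(t)\|\in[0,\infty]$ for its norm with respect to $\|\cdot\|_k$, computed on the dense subspace $\Sch_\sigma$ of Lemma \ref{lem:density}. For $\omega\in(0,\frac\pi2)$, we let $C_\omega(\lambda)$ be the best constant in the $\Hinf(\Sigma_\omega)$-calculus of $\lambda-\Delta_\sigma$. The exponents that have to be avoided form the set
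\[
F_{k,\sigma}:=\{k+\sigma+1-2j:j\in\NN_1\}\cup[k+\sigma+1,\infty).
\]

\begin{theorem}[Power weights]\label{thm:power}
Let $w=w_\gamma$ with $\gamma>-1$, put $a:=\frac{\gamma+1}p$, and define
\[
g(t):=\begin{cases}1&\text{if }a<1+\sigma,\\ \log(2+t)^{1/p'}&\text{if }a=1+\sigma,\\ (1+t)^{\frac{a-1-\sigma}2}&\text{if }a>1+\sigma.\end{cases}
\]
\begin{enumerate}[(i)]
\item If $a\notin F_{k,\sigma}$, then $T_\sigma$ is an analytic $C_0$-semigroup of angle $\frac\pi2$ on $W^{k,p}_\sigma(w_\gamma)$ with generator $\Delta_\sigma$, and $\lambda-\Delta_\sigma$ has a bounded $\Hinf$-calculus of angle $0$ for every $\lambda>0$. For $t,\lambda>0$,
\begin{gather*}
\|T_\sigma(t)\|\eqsim g(t),\qquad \lambda\|(\lambda-\Delta_\sigma)^{-1}\|\eqsim g(1/\lambda),\\
C_\omega(\lambda)\eqsim\begin{cases}g(1/\lambda)&\text{if }a\ne1+\sigma,\\ \log(2+1/\lambda)&\text{if }a=1+\sigma.\end{cases}
\end{gather*}
\item If $a\in F_{k,\sigma}$ and $a<k+\sigma+1$, then $\|T_\sigma(t)\|\eqsim g(t)+\log(2+1/t)^{1/p'}$ for $t>0$.
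\item If $a\ge k+\sigma+1$, then $\|T_\sigma(t)\|=\infty$ for $t>0$.
\end{enumerate}
In cases (ii) and (iii), there is no $\lambda\ge0$ for which $\lambda-\Delta_\sigma$ has a sectorial extension.
\end{theorem}

For $a\notin\NN_1$, part (i) is due to \cite{LV,LLRV,Ro}, except for the growth of $C_\omega(\lambda)$. Part (iii) is essentially \cite[Example 6.9]{LLRV}. The exponents $\gamma\le-1$ and negative $k$ are treated in Corollary \ref{cor:rest}.

We turn to general weights. We say that $w$ satisfies the \emph{local $A_p$ condition} if, for every $C>1$,
\begin{equation}\label{eq:Aploc}
\sup\big\{|I|^{-1}w(I)^{1/p}w'(I)^{1/p'}:I=(s,t),\ 0<s<t\le Cs\big\}<\infty,
\end{equation}
where $w(I)=\int_Iw$. Put $I_n:=[2^n,2^{n+1})$ and $V_n:=w(I_n)^{1/p}$. The lower and upper indices of $w$ at zero, of Matuszewska--Orlicz type, are
\begin{align*}
\la_0&:=\sup\{a\in\RR:V_n/V_i\lesssim2^{a(n-i)}\text{ for all }n\le i\le0\},\\
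\ua_0&:=\inf\{a\in\RR:V_n/V_i\gtrsim2^{a(n-i)}\text{ for all }n\le i\le0\}.
\end{align*}
The indices $\la_\infty$ and $\ua_\infty$ are defined in the same way with $0\le n\le i$. For $w_\gamma$ all four equal $\frac{\gamma+1}p$. We call $w$ \emph{admissible} if \eqref{eq:Aploc} holds and $\la_0>0$. The latter condition generalises $\gamma>-1$. Every weight in $A_p(\RR_+)$ is admissible, and so is its product with $w_\gamma$ for any $\gamma\ge0$.

Set $\Phi(R)=\Psi(R)=1$ for $0<R<1$. For $R\ge1$ define
\begin{align*}
\Phi(R)&:=R^{-1-2\sigma}\|y^\sigma\|_{L^p((1,2R),w)}\|y^\sigma\|_{L^{p'}((1,2R),w')},\\
\Psi(R)&:=\sup_{1\le r\le R}\Big(\|y^{-1-\sigma}\|_{L^p((r,2R),w)}\|y^\sigma\|_{L^{p'}((1,2r),w')}\\
&\hspace{3.5cm}+\|y^\sigma\|_{L^p((1,2r),w)}\|y^{-1-\sigma}\|_{L^{p'}((r,2R),w')}\Big).
\end{align*}

\begin{theorem}[General weights]\label{thm:general}
For an admissible weight $w$ the following are equivalent:
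\begin{enumerate}[(i)]
\item $[\la_0,\ua_0]\cap F_{k,\sigma}=\varnothing$;
\item $\sup_{0<t\le1}\|T_\sigma(t)\|<\infty$;
\item $\lambda-\Delta_\sigma$ has a sectorial extension on $W^{k,p}_\sigma(w)$ for some $\lambda\ge0$;
\item $T_\sigma$ is an analytic $C_0$-semigroup of angle $\frac\pi2$ on $W^{k,p}_\sigma(w)$ with generator $\Delta_\sigma$, and $\lambda-\Delta_\sigma$ has a bounded $\Hinf$-calculus of angle $0$ for every $\lambda>0$.
\end{enumerate}
If these conditions hold, then
\begin{equation}\label{eq:sharp}
\|T_\sigma(t)\|\eqsim\Phi(t^{1/2})\quad\text{and}\quad C_\omega(\lambda)\eqsim\Psi(\lambda^{-1/2}),\qquad t,\lambda>0 .
\end{equation}
In that case $(T_\sigma(t))_{t>0}$ is bounded if and only if $-\Delta_\sigma$ has a bounded $\Hinf$-calculus of angle $0$, and this happens if and only if
\begin{equation}\label{eq:infty}
-\sigma<\la_\infty\le\ua_\infty<1+\sigma .
\end{equation}
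\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item Let $\gamma=(1+\sigma)p-1$. By Theorem \ref{thm:power}, the formula conjectured in \cite[Remark 1.2(ii)]{Ro} holds for $t\ge1$ whenever $k\ge1$. It holds for all $t\ge0$ if and only if $k$ is odd.
\item Let $w(y)=y^{\gamma_0}$ for $y\le1$ and $w(y)=y^{\gamma_\infty}$ for $y>1$, where $0<\frac{\gamma_0+1}p\notin F_{k,\sigma}$. Then the semigroup is bounded if and only if $-\sigma p-1<\gamma_\infty<(1+\sigma)p-1$. The case $\gamma_\infty=0$ confirms the predictions in \cite[Remark 1.3(iv)]{LLRV} and \cite[Remark 1.2(iii)]{Ro}.
\item Logarithmic factors do not change the indices, so they cannot repair an exponent in $F_{k,\sigma}$. The role of admissibility is discussed in Remark \ref{rem:adm}.
\end{enumerate}
\end{remark}

The proofs do not use the results of \cite{LV,LLRV,Ro}. We reflect to $\RR^d$ and prove one estimate for Fourier multipliers acting on even or odd functions. Two classical ideas enter. The first is to split a singular integral into a local part and two Hardy operators. It goes back to Stein \cite{St}; see Andersen \cite{An} for even and odd functions and Nowak and Stempak \cite{NS} for local $A_p$ weights. The second is to use vanishing moments to pass beyond the $A_p$ range, as done by Adams \cite{Ad} and by Muckenhoupt, Wheeden and Young \cite{MWY}. What makes the critical exponents accessible here is Lemma \ref{lem:boundary}. It reduces all boundary terms, including those of mixed derivatives, to moments of $\partial_1^ku$ of one parity. Hardy's inequality is therefore needed only at every second order.

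\subsection{Outline}
Section \ref{sec:prelim} lists the results that we quote, and Section \ref{sec:spaces} treats the weights and function spaces. The multiplier estimate is proved in Section \ref{sec:mult}. We apply it to the semigroup in Section \ref{sec:semi} and to the calculus in Section \ref{sec:calc}, each time with matching lower bounds. Section \ref{sec:power} specialises to power weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\NN_0=\{0,1,\dots\}$, $\NN_1=\{1,2,\dots\}$ and $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$. Implicit constants may depend on $p,k,d,X,w$ and on the angles involved. Functions on $\RRdh$ or $\RR^d$ are viewed as functions of $x_1$ with values in $Y:=L^p(\RR^{d-1};X)$, where $Y=X$ if $d=1$. The Fourier multiplier with symbol $m$ is $m(D)$. For a sequence $b$, its $\ell^p$-norm over $j\le n\le J$ is denoted by $\|b\|_{\ell^p[j,J]}$.

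\subsection{The holomorphic functional calculus}
We follow \cite[Chapter 10]{HNVW17}, with the conventions of \cite{LLRV}. A closed injective operator $A$ with dense domain and range is \emph{sectorial} if $z(z-A)^{-1}$ exists and is uniformly bounded outside some $\overline{\Sigma_\nu}$ with $\nu<\pi$. The infimum of these $\nu$ is its angle. Let $\omega>\nu$ be larger than this angle. Let $H^1(\Sigma_\omega)$ consist of the holomorphic functions with uniformly bounded $L^1(\frac{\mathrm dr}r)$-norms on the rays in $\Sigma_\omega$. For such $f$ one sets
\[
f(A)=\frac1{2\pi\mathrm i}\int_{\partial\Sigma_\nu}f(z)(z-A)^{-1}\dd z .
\]
The \emph{$\Hinf(\Sigma_\omega)$-calculus is bounded}, with constant $C$, if $\|f(A)\|\le C\|f\|_\infty$ for all bounded $f\in H^1(\Sigma_\omega)$. It has \emph{angle $0$} if it is bounded for every $\omega>0$.

\subsection{Results from harmonic analysis}\label{sec:quoted}
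We use the following three theorems.
\begin{enumerate}[(A)]
\item \emph{Mikhlin's theorem} \cite[Theorem 5.5.10]{HNVW16}. If $X$ is UMD and $|\partial^\alpha m(\xi)|\le|\xi|^{-|\alpha|}$ for $|\alpha|\le d$, then $m(D)$ is bounded on $L^p(\RR^d;X)$, with a bound depending only on $p,d,X$.
\item \emph{Weighted Calder\'on--Zygmund theorem} (\cite{HH}, \cite[Theorem 6.1]{Lo}). Let $S$ be a contraction on $L^p(\RR;Y)$. Suppose that, off the support of its argument, $S$ is convolution with an $\mathcal L(Y)$-valued kernel satisfying $\|K(s)\|\le|s|^{-1}$ and $\|K'(s)\|\le|s|^{-2}$. Then $S$ is bounded on $L^p(\RR,v;Y)$ for $v\in A_p(\RR)$, uniformly for bounded $[v]_{A_p}$.
\item \emph{Discrete Hardy inequality} (\cite{Mu}, applied to step functions). For nonnegative sequences $b$ and $c$, the matrix $(c_ib_n\mathbf 1_{n\le i})_{i,n\ge0}$ has norm at most $C_p\sup_j\|c\|_{\ell^p[j,\infty)}\|b\|_{\ell^{p'}[0,j]}$ on $\ell^p$.
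\end{enumerate}

\section{Weighted Sobolev spaces}\label{sec:spaces}
From now on $w$ is admissible, unless stated otherwise, and $Z$ is a Banach space.

\subsection{Admissible weights}
Let $E,\tilde E\subseteq[2^n,2^{n+2}]$ be intervals of length at least $2^n$. By \eqref{eq:Aploc} and H\"older's inequality,
\[
w(E)^{1/p}w'(\tilde E)^{1/p'}\lesssim2^n\le w(\tilde E)^{1/p}w'(\tilde E)^{1/p'}.
\]
Hence $w(E)^{1/p}\eqsim V_n$ and $w'(E)^{1/p'}\eqsim2^n/V_n$. In particular,
\begin{equation}\label{eq:avg}
V_n\,2^{-n}\int_{I_n}\|h(y)\|\dd y\lesssim\|h\|_{L^p(I_n,w;Z)},\qquad n\in\ZZ,
\end{equation}
and there is a $\theta>0$ with $V_i\le2^{\theta|i-n|}V_n$ for all $i,n\in\ZZ$. Since $\la_0>0$, the weight is integrable near zero. We fix an integer
\[
M\ge\max\{k+2,\theta+3\}.
\]
Put
\[
P_n:=2^{n\sigma}V_n,\qquad Q_n:=2^{n(1+\sigma)}/V_n,\qquad J=J(R):=\max\{0,\lfloor\log_2R\rfloor\}.
\]
Then $P_nQ_n=2^{n(1+2\sigma)}$. Splitting the integrals dyadically gives, for all $R>0$,
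\begin{align}
\Phi(R)&\eqsim\frac{\|P\|_{\ell^p[0,J]}}{P_J}\cdot\frac{\|Q\|_{\ell^{p'}[0,J]}}{Q_J},\label{eq:Phi}\\
\Psi(R)&\eqsim\max_{0\le j\le J}\Big(\|1/Q\|_{\ell^p[j,J]}\|Q\|_{\ell^{p'}[0,j]}+\|P\|_{\ell^p[0,j]}\|1/P\|_{\ell^{p'}[j,J]}\Big).\label{eq:Psi}
\end{align}
Both functions are bounded below and grow at most polynomially.

\begin{lemma}[Hardy's inequalities]\label{lem:Hardy}
Let $B>0$ and $\ell\in\ZZ$. For $h:(0,B)\to Z$ put
\[
\Hd_\ell h(r):=r^{-\ell-1}\int_0^ry^\ell\|h(y)\|\dd y,\qquad\Hd^*_\ell h(r):=r^{-\ell-1}\int_r^By^\ell\|h(y)\|\dd y .
\]
Then $\Hd_\ell$ is bounded from $L^p((0,B),w;Z)$ to $L^p((0,B),w)$ if $\ell+1>\ua_0$. The same holds for $\Hd_\ell^*$ if $\ell+1<\la_0$.
\end{lemma}
\begin{proof}
We may assume that $B$ is a power of two. By \eqref{eq:avg},
\[
\|\Hd_\ell h\|_{L^p(I_i,w)}\lesssim\sum_{n\le i}2^{(\ell+1)(n-i)}\frac{V_i}{V_n}\|h\|_{L^p(I_n,w;Z)},
\]
and likewise for $\Hd_\ell^*$ with the sum over $n\ge i$. Under the respective hypothesis the coefficients are $O(2^{-\eps|n-i|})$ for some $\eps>0$, as long as $2^n,2^i\le B$. Young's inequality concludes the proof.
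\end{proof}

\begin{lemma}\label{lem:geom}
Let $(z_n)$ be a positive sequence indexed by an interval of $\ZZ$, and let $C>1$. If $\sum_{n\le i}z_n\le Cz_i$ for all $i$, then $z_n\le C(1-1/C)^{|i-n|}z_i$ for $n\le i$. The same holds with $n\ge i$ in both places.
\end{lemma}
\begin{proof}
The sums $S_i=\sum_{n\le i}z_n$ satisfy $S_{i-1}=S_i-z_i\le(1-1/C)S_i$. Iterate, and use $z_n\le S_n$ and $S_i\le Cz_i$. The second assertion follows by reversing the order.
\end{proof}

\subsection{Traces and density}
If $u\in W^{k,1}_{\rm loc}(\RR_+;Z)$ vanishes on $[B,\infty)$, then
\begin{equation}\label{eq:Taylor}
u^{(j)}(x)=\frac{(-1)^{k-j}}{(k-1-j)!}\int_x^B(y-x)^{k-1-j}u^{(k)}(y)\dd y,\qquad0\le j<k .
\end{equation}
The right-hand side is $O(\Hd^*_{-1}u^{(k)}(x))$, so Lemma \ref{lem:Hardy} gives
\begin{equation}\label{eq:Poincare}
\|u\|_{W^{k,p}(\RR_+,w;Z)}\lesssim_B\|u^{(k)}\|_{L^p(\RR_+,w;Z)} .
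\end{equation}
If $\ua_0<k+\sigma+1$, then $y^{k+\sigma}\in L^{p'}((0,B),w')$. In that case \eqref{eq:Taylor}, Fubini's theorem and H\"older's inequality yield
\begin{equation}\label{eq:moment}
\int_0^By^\sigma\|u(y)\|\dd y\lesssim\int_0^By^{k+\sigma}\|u^{(k)}(y)\|\dd y\lesssim_B\|u^{(k)}\|_{L^p(\RR_+,w;Z)} .
\end{equation}
If $y^{k-1-j}\in L^{p'}((0,1),w')$ and $u^{(k)}\in L^p(\RR_+,w;Z)$, we may let $x\downarrow0$ in \eqref{eq:Taylor}. After a cut-off this defines the bounded map $\operatorname{Tr}\partial_1^j:W^{k,p}(w)\to Y$. Thus traces are moments of $\partial_1^ku$. The orders $j$ with $j+\sigma$ odd correspond to the moments of order $\ell=k-1-j$ in
\[
\Lambda:=\{\ell\in\NN_0:\ell<k,\ \ell\equiv k+\sigma\bmod2\}.
\]
Note that $F_{k,\sigma}\cap(0,k+\sigma+1)=\{\ell+1:\ell\in\Lambda\}$.

Let $\Sch_\sigma$ be the space of $u\in\Sch(\RR^d;X)$ with $u(-x_1,\tilde x)=(-1)^\sigma u(x)$. We identify these functions with their restrictions to $\RRdh$. Then $\Sch_\sigma$ embeds continuously into $W^{k,p}_\sigma(w)$.

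\begin{lemma}\label{lem:density}
The space $\Sch_\sigma$ is dense in $W^{k,p}_\sigma(w)$.
\end{lemma}
\begin{proof}
Let $u\in W^{k,p}_\sigma(w)$ and $Z:=W^{k,p}(\RR^{d-1};X)$. After cutting off at large $x_1$ and mollifying in $\tilde x$, we may assume that $u\in W^{k,p}(\RR_+,w;Z)$ and that $u$ vanishes on $[B,\infty)$. Let $\Lambda_0$ be the set of $\ell\in\Lambda$ with $y^\ell\in L^{p'}((0,B),w')$. The trace conditions say that $\int y^\ell\partial_1^ku\dd y=0$ for $\ell\in\Lambda_0$.

Let $N$ be the space of scalar $h\in L^p((0,B),w)$ whose moments of order $\ell\in\Lambda_0$ vanish. Let $N_{\rm c}$ be the space of $h\in\Cc(0,B)$ whose moments of order $\ell\in\Lambda$ vanish. If $v\in L^{p'}((0,B),w')$ annihilates $N_{\rm c}$, then $v$ is a linear combination of the $y^\ell$ with $\ell\in\Lambda$. The lowest power that occurs dominates near zero, so all powers that occur belong to $\Lambda_0$. Hence $v$ annihilates $N$. By the Hahn--Banach theorem, $N_{\rm c}$ is dense in $N$.

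Choose $(\psi_\ell)_{\ell\in\Lambda_0}$ in $\Cc(0,B)$ biorthogonal to $(y^\ell)_{\ell\in\Lambda_0}$. The operator $h\mapsto h-\sum_{\ell\in\Lambda_0}\psi_\ell\int y^\ell h$ is bounded on $L^p((0,B),w;Z)$, fixes $\partial_1^ku$, and maps elementary tensors into $N\otimes Z$. Therefore $\partial_1^ku$ is a limit of elements of $N_{\rm c}\otimes\Cc(\RR^{d-1};X)$. By \eqref{eq:Poincare}, their $k$-fold primitives vanishing on $[B,\infty)$ converge to $u$ in $W^{k,p}(w)$. Near $x_1=0$ these primitives are polynomials in $x_1$. By \eqref{eq:Taylor} they contain only powers $x_1^j$ with $j\equiv\sigma\bmod2$, so they belong to $\Sch_\sigma$.
\end{proof}

\section{Fourier multipliers on weighted Sobolev spaces}\label{sec:mult}

This section contains the estimate from which all our upper bounds follow. For a kernel $K$ on $\RR^d$, we let $K(s)$ act on $Y$ by convolution with $K(s,\cdot)$. Its operator norm is at most $\|K(s)\|_1:=\|K(s,\cdot)\|_{L^1(\RR^{d-1})}$.

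\begin{definition}
Let $R>0$ and $\varrho\in\{0,R\}$. A smooth symbol $m$ with bounded derivatives is of \emph{type $(\varrho,R)$ with constant $C_m$} if the following holds. The norm of $m(D)$ on $L^p(\RR^d;X)$ is at most $C_m$. The kernel $K=\mathcal F^{-1}m$ is smooth for $x_1\neq0$, smooth everywhere if $\varrho>0$, and satisfies
\begin{equation}\label{eq:type}
\|\partial^\alpha K(s)\|_1\le C_m(\varrho+|s|)^{-1-|\alpha|}(1+|s|/R)^{-2M-1},\qquad|\alpha|\le2M,\ s\ne0 .
\end{equation}
\end{definition}

Put $\kappa(r):=\frac r{\varrho+r}\cdot\frac R{R+r}\le1$. Let $\Theta(\varrho,R)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:Theta}
\Big\|r\mapsto\kappa(r)r^{-\ell-1}\int_0^ry^\ell h(y)\dd y\Big\|_{L^p((0,8),w;Y)}\le\Theta(\varrho,R)\|h\|_{L^p((0,8),w;Y)}
\end{equation}
for all $\ell\in\Lambda$ and all $h\in L^\infty((0,8);Y)$ with $\int_0^8y^\ell h\dd y=0$. For such $h$ we may replace $\int_0^r$ by $-\int_r^8$. By Lemma \ref{lem:Hardy}, the inequality for a given $\ell$ therefore holds with a uniform constant whenever $\ell+1\notin[\la_0,\ua_0]$. In particular,
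\begin{equation}\label{eq:Theta1}
[\la_0,\ua_0]\cap F_{k,\sigma}=\varnothing\quad\Longrightarrow\quad\Theta(\varrho,R)\lesssim1 .
\end{equation}

\begin{theorem}\label{thm:mult}
Assume that $\ua_0<k+\sigma+1$. Let $m$ be of type $(\varrho,R)$, and suppose that $m$ is even in $\xi_1$ or that $R\le1$. Then, for $u\in\Sch_\sigma$,
\[
\|m(D)u\|_k\lesssim C_m\|u\|_k\cdot\begin{cases}\Theta(R,R)+\Phi(R)&\text{if }\varrho=R,\\ \Theta(0,R)+\Psi(R)&\text{if }\varrho=0.\end{cases}
\]
\end{theorem}

The theorem will be applied to the following symbols.

\begin{lemma}\label{lem:symbols}\leavevmode
\begin{enumerate}[(i)]
\item Let $\eta<\frac\pi2$. For $z\in\Sigma_\eta$, the symbol $e^{-z|\xi|^2}$ is of type $(|z|^{1/2},|z|^{1/2})$ with a uniform constant.
\item If $|\partial^\alpha m(\xi)|\le C_\alpha(R^{-1}+|\xi|)^{-|\alpha|}$ for all $\alpha$, then $m$ is of type $(0,R)$ with $C_m\lesssim\max_{|\alpha|\le L}C_\alpha$, where $L:=4M+d+1$.
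\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $|\partial^\alpha G_z(x)|\lesssim|z|^{-(d+|\alpha|)/2}e^{-c|x|^2/|z|}$.

In (ii) the $L^p$-bound is (A). For \eqref{eq:type} we may assume $R=1$ by scaling. An inhomogeneous dyadic partition of unity in $\xi$ and integration by parts give $K=\sum_{j\ge0}K_j$ with
\[
|\partial^\alpha K_j(x)|\lesssim2^{j(d+|\alpha|)}(1+2^j|x|)^{-L}.
\]
Summing over $j$ gives $|\partial^\alpha K(x)|\lesssim|x|^{-d-|\alpha|}(1+|x|)^{-2M-1}$ for $|\alpha|\le2M$. It remains to integrate in $\tilde x$.
\end{proof}

\subsection{Preliminary estimates}
In the rest of this section the hypotheses of Theorem \ref{thm:mult} are in force, and $C_m=1$.

\begin{lemma}\label{lem:local}
Fix $C>1$ and let $I=(s,Cs)$ with $s>0$. If $h\in L^\infty(\RR;Y)$ is even or odd and vanishes outside $I\cup-I$, then $\|m(D)h\|_{L^p(I,w;Y)}\lesssim\|h\|_{L^p(I,w;Y)}$, uniformly in $s$.
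\end{lemma}
\begin{proof}
On $I$ we have $\|m(D)(\mathbf 1_{-I}h)\|_Y\lesssim s^{-1}\int_I\|h\|_Y$, and this is handled by H\"older's inequality and \eqref{eq:Aploc}. For $\mathbf 1_Ih$, extend $w|_I$ to a weight $v$ on $\RR$ by repeated reflection. An interval shorter than $I$ folds at most two-to-one onto a subinterval of $I$. On longer intervals, the averages of $v$ and $v^{1-p'}$ are comparable to those on $I$. So $[v]_{A_p}$ is bounded uniformly in $s$ by \eqref{eq:Aploc}, and (B) applies.
\end{proof}

\begin{lemma}[Estimate at the boundary]\label{lem:boundary}
If $u\in\Sch_\sigma$ vanishes for $|x_1|\ge8$ and $|\alpha|\le k$, then
\[
\|\partial^\alpha m(D)u\|_{L^p((0,8),w;Y)}\lesssim(1+\Theta(\varrho,R))\|u\|_k .
\]
\end{lemma}
\begin{proof}
Write $\alpha=(\alpha_1,\tilde\alpha)$ and $h:=\partial^\alpha u$, so that $h$ has parity $\sigma+\alpha_1$. Put
\[
\mu_n(r):=r^{-n-1}\int_0^ry^n\partial_1^ku(y)\dd y .
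\]
Fix $i\le2$ and $r\in I_{i-2}$, and let $x\in I_i$, so that $2r\le x\le8r$. Split $h=h_1+h_2+h_3$ according to $|y|\le r$, $r<|y|<2^{i+2}$ and $|y|\ge2^{i+2}$. Lemma \ref{lem:local} applies to $h_2$. By \eqref{eq:type} we have $\|m(D)h_3(x)\|\lesssim\Hd_{-1}^*h(r)$, with $B=8$.

For $h_1$ we expand $K(x-y)$ in powers of $y$. By the parity of $h$,
\[
m(D)h_1(x)=\sum_{\substack{0\le\ell<M\\ \ell\equiv\sigma+\alpha_1\bmod 2}}\frac{2(-1)^\ell}{\ell!}\,\partial_1^\ell K(x)\int_0^ry^\ell h(y)\dd y+O\big(\Hd_Mh(r)\big).
\]
Let $\nu:=k-\alpha_1$. Integrating by parts $\nu$ times, each time raising the power of $y$, gives
\begin{equation}\label{eq:ibp}
\int_0^ry^\ell h(y)\dd y=\sum_{j=0}^{\nu-1}c_{\ell,j}\,r^{\ell+j+1}\partial^{\tilde\alpha}\partial_1^{\alpha_1+j}u(r)+c'_{\ell,\nu}\,r^{\ell+\nu+1}\partial^{\tilde\alpha}\mu_{\ell+\nu}(r).
\end{equation}
We apply $\partial_1^\ell K(x)$ to each term and move tangential derivatives onto the kernel.

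In the $j$-th term of the sum we move $\min\{j,|\tilde\alpha|\}$ of them. What remains is a derivative of $u$ of order $\alpha_1+\max\{j,|\tilde\alpha|\}\le k$. By \eqref{eq:type}, its coefficient has norm $O(r^{j-\min\{j,|\tilde\alpha|\}})=O(1)$.

In the last term we move all $|\tilde\alpha|\le\nu$ of them. This gives the bound
\[
\kappa(r)r^{\nu-|\tilde\alpha|}\|\mu_{\ell+\nu}(r)\|\lesssim\kappa(r)\|\mu_{\ell+\nu}(r)\|.
\]
Here $\ell+\nu\equiv k+\sigma\bmod2$, regardless of $\alpha$.

We have shown that, for every $r\in I_{i-2}$,
\[
\|m(D)h\|_{L^p(I_i,w;Y)}\lesssim\|h\|_{L^p((2^{i-2},2^{i+2}),w;Y)}+V_iE(r),
\]
where
\[
E(r):=\Hd^*_{-1}h(r)+\Hd_Mh(r)+\sum_{|\beta|\le k}\|\partial^\beta u(r)\|+\kappa(r)\sum_{\substack{0\le n<M+k\\ n\equiv k+\sigma\bmod2}}\|\mu_n(r)\| .
\]
Average over $r\in I_{i-2}$, use \eqref{eq:avg}, and take the $\ell^p$-norm over $i\le2$. It remains to estimate $E$ in $L^p((0,8),w)$.

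Lemma \ref{lem:Hardy} bounds the first two terms by a multiple of $\|u\|_k$, and the third is immediate. Lemma \ref{lem:Hardy} also covers $\mu_n$ for $n\ge k+\sigma$, because then $n+1>\ua_0$. The remaining $n$ lie in $\Lambda$. For these, \eqref{eq:Taylor} shows that $\int_0^8y^n\partial_1^ku\dd y$ is a multiple of $\partial_1^{k-1-n}u(0)$, which vanishes by parity. Hence \eqref{eq:Theta} applies.
\end{proof}

\begin{lemma}[Off-diagonal estimate]\label{lem:off}
Let $x,y>0$ satisfy $\max\{x,y\}\ge1$ and $\max\{x,y\}\ge2\min\{x,y\}$. Then, for $|\alpha|\le k$,
\[
\|\partial^\alpha K(x-y)+(-1)^\sigma\partial^\alpha K(x+y)\|_1\lesssim\frac{(1+x)^\sigma y^\sigma}{(\varrho+x+y)^{1+2\sigma}}\Big(1+\frac{x+y}R\Big)^{-2M}.
\]
\end{lemma}
\begin{proof}
Put $q:=\varrho+x+y\ge1$ and $\delta:=(1+(x+y)/R)^{-2M-1}$. Since $|x\pm y|\eqsim x+y$, the left-hand side is $O(q^{-1-|\alpha|}\delta)$. This trivial bound settles the case $\sigma=0$. Let $\sigma=1$.

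Suppose first that $x+y\le\varrho$. Then $q\eqsim\varrho=R>1$ and $\delta\eqsim1$, and $K$ is smooth and even in $x_1$. For $\alpha\ne0$ the mean value theorem gives the bound $yq^{-3}$. For $\alpha=0$ we get $xyq^{-3}$ from
\[
K(x-y)-K(x+y)=-\int_0^x\int_{-y}^y\partial_1^2K(s+\tau)\dd\tau\dd s .
\]

Now let $x+y>\varrho$, so that $q\eqsim\max\{x,y\}$. If $y\le x/2$, the mean value theorem gives $yq^{-2}\delta\eqsim xyq^{-3}\delta$. If $x\le y/2$ and $\alpha\ne0$, the trivial bound gives $q^{-2}\delta\eqsim yq^{-3}\delta$. Finally, let $x\le y/2$ and $\alpha=0$. If $m$ is even in $\xi_1$, the mean value theorem applied to $K(y-x)-K(y+x)$ gives $xq^{-2}\delta\eqsim xyq^{-3}\delta$. If $R\le1$, the trivial bound suffices, because $(1+(x+y)/R)^{-1}\le y^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}
Take an even $\chi_0\in\Cc(-2,2)$ equal to $1$ on $[-1,1]$. Put $\chi_n:=\chi_0(2^{-n}\cdot)-\chi_0(2^{1-n}\cdot)$ for $n\ge1$, and let $u_n:=\chi_n(x_1)u\in\Sch_\sigma$. Then $u=\sum_{n\ge0}u_n$ in $\Sch$ and $\sum_n\|u_n\|_k^p\lesssim\|u\|_k^p$. Let $E_0:=(0,2)$ and $E_i:=I_i$ for $i\ge1$, and fix $|\alpha|\le k$.

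If $|i-n|\le2$, then
\[
\|\partial^\alpha m(D)u_n\|_{L^p(E_i,w;Y)}\lesssim(1+\Theta(\varrho,R))\|u_n\|_k .
\]
This follows from Lemma \ref{lem:local} if $i,n\ge1$ and from Lemma \ref{lem:boundary} otherwise. Together, these terms contribute at most a multiple of $(1+\Theta(\varrho,R))\|u\|_k$.

Let $|i-n|\ge3$. We have $\int_0^\infty y^\sigma\|u_n(y)\|\dd y\lesssim Q_n\|u_n\|_k$, by \eqref{eq:avg} for $n\ge1$ and by \eqref{eq:moment} for $n=0$. With $\delta_n:=2^{-M\max\{n-J,0\}}$, Lemma \ref{lem:off} therefore gives
\[
\|\partial^\alpha m(D)u_n\|_{L^p(E_i,w;Y)}\lesssim\Gamma_{i,n}\|u_n\|_k,\qquad\Gamma_{i,n}:=\frac{\delta_iP_i\,\delta_nQ_n}{(\varrho+2^{\max\{i,n\}})^{1+2\sigma}} .
\]
It remains to bound the matrix $\Gamma$ on $\ell^p$. Since $M\ge\theta+3$, each sequence $S\in\{P,Q,1/P,1/Q\}$ satisfies
\begin{equation}\label{eq:tail}
\delta_nS_n\le2^{-(n-J)}S_J,\qquad n\ge J .
\end{equation}

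If $\varrho=R$, then $\Gamma_{i,n}\le\delta_iP_i\,\delta_nQ_n/(P_JQ_J)$. This matrix has rank one, and its norm is $O(\Phi(R))$ by \eqref{eq:tail} and \eqref{eq:Phi}.

If $\varrho=0$, then $\Gamma_{i,n}=\delta_i\delta_nQ_n/Q_i$ for $n\le i$ and $\Gamma_{i,n}=\delta_i\delta_nP_i/P_n$ for $n\ge i$. By (C) and its transpose, the norm is at most a multiple of
\[
\sup_{j\ge0}\Big(\|\delta/Q\|_{\ell^p[j,\infty)}\|\delta Q\|_{\ell^{p'}[0,j]}+\|\delta P\|_{\ell^p[0,j]}\|\delta/P\|_{\ell^{p'}[j,\infty)}\Big).
\]
By \eqref{eq:tail}, the terms with $j>J$ are dominated by the term $j=J$, and all sums may be stopped at $J$. So the supremum is $O(\Psi(R))$ by \eqref{eq:Psi}. \qed

\section{The Dirichlet and Neumann heat semigroup}\label{sec:semi}

We first identify the generator. We then prove lower bounds for large and for small times. The latter show that the condition on the indices is necessary.

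\subsection{The generator}

\begin{proposition}\label{prop:gen}
Let $[\la_0,\ua_0]\cap F_{k,\sigma}=\varnothing$. Then $T_\sigma$ is an analytic $C_0$-semigroup of angle $\frac\pi2$ on $W^{k,p}_\sigma(w)$ with generator $\Delta_\sigma$. For every $\eta<\frac\pi2$ it satisfies $\|T_\sigma(z)\|\lesssim\Phi(|z|^{1/2})$ on $\Sigma_\eta$. For $\lambda>0$, the operator $\lambda-\Delta_\sigma$ is invertible and sectorial of angle $0$.
\end{proposition}
\begin{proof}
On $\Sch_\sigma$, the operator $T_\sigma(z)$ is the multiplier with symbol $e^{-z|\xi|^2}$. The bound thus follows from Theorem \ref{thm:mult}, Lemma \ref{lem:symbols}(i) and \eqref{eq:Theta1}. The semigroup law, analyticity and continuity at zero hold in $\Sch_\sigma$, and they extend by Lemma \ref{lem:density}. The extension is still given by \eqref{eq:T}. Indeed, for fixed $x_1$ and $z$ that integral is bounded in $Y$ by a multiple of $\int_0^\infty y^\sigma e^{-cy^2}\|u(y)\|\dd y$, which is $O(\|u\|_k)$ by \eqref{eq:avg} and \eqref{eq:moment}.

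The generator acts as $\Delta$ on $\Sch_\sigma$. This subspace is dense and invariant, so it is a core \cite[Proposition II.1.7]{EN}. For $|\beta|\le2$, the symbol $\xi^\beta/(1+|\xi|^2)$ is of type $(0,1)$. Theorem \ref{thm:mult} therefore gives
\[
\|u\|_{k+2}\lesssim\|(1-\Delta)u\|_k\lesssim\|u\|_{k+2},\qquad u\in\Sch_\sigma .
\]
Hence the domain of the generator is the closure of $\Sch_\sigma$ in $W^{k+2,p}(w)$. By Lemma \ref{lem:density} this is $W^{k+2,p}_\sigma(w)$.

Finally, $\Phi$ grows at most polynomially. So $e^{-\lambda z}T_\sigma(z)$ is bounded and exponentially decaying on each $\Sigma_\eta$, which gives the last assertion.
\end{proof}

\subsection{Growth for large times}
For lower bounds we may take $d=1$ and $X=\CC$, by the next lemma.

\begin{lemma}\label{lem:1d}
Let $m$ be smooth with bounded derivatives. If $\|m(D)u\|_k\le C\|u\|_k$ on $\Sch_\sigma$, then the same estimate holds for the symbol $m(\cdot,0)$ in the case $d=1$, $X=\CC$.
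\end{lemma}
\begin{proof}
Let $u\in\Sch(\RR)$ have parity $\sigma$, and take $\zeta\in\Sch(\RR^{d-1};X)$ with $\|\zeta\|_Y=1$. Put $u_\eps(x):=\eps^{(d-1)/p}u(x_1)\zeta(\eps\tilde x)$. Then $m(D)u_\eps(x)=\eps^{(d-1)/p}v_\eps(x_1,\eps\tilde x)$, where
\[
v_\eps=m(D_1,\eps\tilde D)(u\otimes\zeta)\to m(D_1,0)u\otimes\zeta\quad\text{in }\Sch\text{ as }\eps\downarrow0 .
\]
Hence $\|u_\eps\|_k\to\|u\|_k$ and $\|m(D)u_\eps\|_k\to\|m(D_1,0)u\|_k$.
\end{proof}

For $d=1$, the kernel of $T_\sigma(t)$ equals $(\pi t)^{-1/2}e^{-(x^2+y^2)/4t}$ times $\cosh(xy/2t)$ if $\sigma=0$, and times $\sinh(xy/2t)$ if $\sigma=1$. It thus has the form
\begin{equation}\label{eq:kernel}
H_t(x,y)=(xy)^\sigma t^{-\frac12-\sigma}\,\Omega(x/\sqrt t,y/\sqrt t),
\end{equation}
where $\Omega$ is continuous and strictly positive on $\RR^2$.

Fix $0\le\phi\in\Cc(1,2)$ with $\phi\ne0$. For $n\ge0$ put $e_n:=V_n^{-1}\phi(2^{-n}\cdot)$ and $e_n^*:=2^{-n}V_n\phi(2^{-n}\cdot)$. Then $\int y^\sigma e_n\eqsim Q_n$ and $\int y^\sigma e_n^*\eqsim P_n$. For finitely supported sequences,
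\begin{equation}\label{eq:test}
\Big\|\sum_nb_ne_n\Big\|_k\lesssim\|b\|_{\ell^p},\qquad\Big\|\sum_ic_ie_i^*\Big\|_{L^{p'}(\RR_+,w')}\lesssim\|c\|_{\ell^{p'}} .
\end{equation}
We write $\langle u,v\rangle=\int_0^\infty uv$.

\begin{proposition}\label{prop:large}
For every admissible weight and all $t>0$, we have $\|T_\sigma(t)\|\gtrsim\Phi(t^{1/2})$.
\end{proposition}
\begin{proof}
Let $R>0$ and $J=J(R)$. Then
\begin{equation}\label{eq:entries}
\langle T_\sigma(t)e_n,e_i^*\rangle\gtrsim\frac{P_iQ_n}{P_JQ_J},\qquad0\le i,n\le J,\quad R^2\le t\le2R^2 .
\end{equation}
For $R\ge1$ this follows from \eqref{eq:kernel}. For $R<1$ it holds because $\langle T_\sigma(t)e_0,e_0^*\rangle$ is continuous and positive on $[0,2]$. By \eqref{eq:test}, nonnegative sequences $b$ and $c$ satisfy
\[
\sum_{i=0}^Jc_iP_i\sum_{n=0}^Jb_nQ_n\lesssim P_JQ_J\,\|T_\sigma(R^2)\|\,\|b\|_{\ell^p}\|c\|_{\ell^{p'}} .
\]
Optimise over $b$ and $c$ and use \eqref{eq:Phi}.
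\end{proof}

\subsection{Blow-up for small times}

\begin{lemma}\label{lem:small}
Let $S(t)$ be the multiplier on $\Sch_\sigma$ with symbol $e^{-t|\xi|^2}$ or $(1+t|\xi|^2)^{-M}$. Let $\ell\in\Lambda\cup\{k+\sigma\}$ and $z_n:=(2^{n(\ell+1)}/V_n)^{p'}$. Then, for $i\le-1$ and $4^i\le t\le4^{i+1}$,
\[
(1+\|S(t)\|)^{p'}z_i\gtrsim\begin{cases}\sum_{n\le i}z_n&\text{if }\ell=k+\sigma,\\[2pt] \min\big\{\sum_{n\le i}z_n,\ \sum_{i<n\le0}z_n\big\}&\text{if }\ell\in\Lambda.\end{cases}
\]
\end{lemma}
\begin{proof}
Take $d=1$ and $X=\CC$. The kernel of $S(t)$ is $K_t=t^{-1/2}K_1(\cdot/\sqrt t)$, where $K_1$ is a Gaussian or $e^{-|x|}$ times a polynomial in $|x|$. In both cases $K_1$ is even and of class $C^M$, its derivatives decay exponentially, and $K_1^{(\ell)}$ vanishes on no interval. By scaling and compactness,
\begin{equation}\label{eq:mainterm}
2^{-i}\int_{I_i}|K_t^{(\ell)}(x)|\dd x\gtrsim2^{-i(\ell+1)} .
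\end{equation}

Choose $\psi\in\Cc(1,2)$ with $\int y^\ell\psi=1$ and all other moments of order less than $M$ equal to zero. Let $(b_n)_{n\le0}$ be finitely supported, with $\sum_nb_n=0$ if $\ell\in\Lambda$. Put
\[
h:=\sum_nb_n2^{-n(\ell+1)}\psi(2^{-n}\cdot),\qquad v_n:=2^{-n(\ell+1)}V_n=z_n^{-1/p'} .
\]
The moments of $h$ of order less than $k$ vanish. Hence $h=u^{(k)}$ for some $u\in\Cc(0,2)$, and \eqref{eq:Poincare} gives $\|u\|_k\lesssim\|vb\|_{\ell^p}$. Since $\ell\equiv k+\sigma\bmod2$,
\[
(S(t)u)^{(k)}(x)=\int_0^\infty\big[K_t(x-y)+(-1)^\ell K_t(x+y)\big]h(y)\dd y .
\]
Let $x\in I_i$. On $I_n$ with $n\le i$, we expand the bracket in powers of $y$, with remainder $O(2^{-i(M+1)}y^M)$. On $I_n$ with $n>i$, the bracket is $O(2^{-i}2^{-(M+1)(n-i)})$. This gives
\[
(S(t)u)^{(k)}(x)=\frac{2(-1)^\ell}{\ell!}K_t^{(\ell)}(x)\sum_{n\le i}b_n+O\Big(\sum_n2^{-M|n-i|}2^{-n(\ell+1)}|b_n|\Big).
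\]
As $M>\theta$, the error is $O(V_i^{-1}\|vb\|_{\ell^p})$. We average the absolute value over $I_i$ and use \eqref{eq:avg} and \eqref{eq:mainterm} to obtain
\begin{equation}\label{eq:testsmall}
v_i\Big|\sum_{n\le i}b_n\Big|\lesssim(1+\|S(t)\|)\,\|vb\|_{\ell^p} .
\end{equation}

For a nonempty finite set $E$, put $z(E):=\sum_{n\in E}z_n$ and $b^E:=\mathbf 1_Ez/z(E)$. This sequence has sum $1$, and $\|vb^E\|_{\ell^p}=z(E)^{-1/p'}$. In \eqref{eq:testsmall} take $b=b^{[-N,i]}$ if $\ell=k+\sigma$, and $b=b^{[-N,i]}-b^{[i+1,0]}$ if $\ell\in\Lambda$. Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:nec}
In Theorem \ref{thm:general}, each of (ii) and (iii) implies (i).
\end{proposition}
\begin{proof}
Under either assumption, one of the families $S(t)$ in Lemma \ref{lem:small} is uniformly bounded for small $t$. This is clear for (ii). For (iii), let $\lambda-A$ be the sectorial extension. Then $(1-tA)^{-M}$ is uniformly bounded for small $t$, and on $\Sch_\sigma$ it has the symbol $(1+t|\xi|^2)^{-M}$.

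Fix $\ell\in\Lambda\cup\{k+\sigma\}$. Suppose first that $\sum_{n\le0}z_n<\infty$, which Lemma \ref{lem:small} forces if $\ell=k+\sigma$. For very negative $i$, the minimum in the lemma is then attained by the first sum. So $\sum_{n\le i}z_n\lesssim z_i$ for all $i\le0$. By Lemma \ref{lem:geom} there is an $\eps>0$ with $V_n/V_i\gtrsim2^{(\ell+1-\eps)(n-i)}$ for $n\le i\le0$. Hence $\ua_0<\ell+1$.

If $\sum_{n\le0}z_n=\infty$, then Lemma \ref{lem:small} gives $\sum_{i\le n\le0}z_n\lesssim z_i$ for all $i\le0$. Now Lemma \ref{lem:geom} yields $V_i/V_n\lesssim2^{(\ell+1+\eps)(i-n)}$ for $i\le n\le0$. Hence $\la_0>\ell+1$.

Thus $[\la_0,\ua_0]$ lies in $(0,k+\sigma+1)$ and contains no $\ell+1$ with $\ell\in\Lambda$. This is (i).
\end{proof}

\begin{remark}[On admissibility]\label{rem:adm}
Suppose that $w$ satisfies \eqref{eq:Aploc}, that $d\ge2$ and that $k\ge\sigma$. Then $\la_0>0$ is necessary for a uniform bound of $T_\sigma(t)$, $t\le1$, on $\Cc(\RRdh)$. Indeed, take a scalar test function $u\ge0$, $u\ne0$, supported in $1<x_1<2$. On the boundary, $\partial_1^\sigma T_\sigma(1)u$ is a positive Schwartz function, so $\partial_2^{k-\sigma}\partial_1^\sigma T_\sigma(1)u$ is nonzero at some boundary point. Testing $T_\sigma(4^i)$ on $u(2^{-i}\cdot)$ then gives $w((0,c2^i))\lesssim V_i^p$ for $i\le0$ and some $c>0$. Now apply Lemma \ref{lem:geom} to $(V_n^p)$.

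For $k=0$, condition \eqref{eq:Aploc} is necessary for a bounded semigroup. The reason is that $H_{|I|^2}\gtrsim|I|^{-1}$ on $I\times I$ for the intervals in \eqref{eq:Aploc}, so that the averaging operators over them are uniformly bounded. For $k\ge1$ we make no claim about weights that violate \eqref{eq:Aploc}.
\end{remark}

\section{The \texorpdfstring{$\Hinf$}{H-infinity}-calculus for the Dirichlet and Neumann Laplacian}\label{sec:calc}

In this section we determine $C_\omega(\lambda)$ and complete the proof of Theorem \ref{thm:general}.

\begin{theorem}\label{thm:calc}
Let $[\la_0,\ua_0]\cap F_{k,\sigma}=\varnothing$ and $\omega\in(0,\frac\pi2)$. Then $C_\omega(\lambda)\eqsim\Psi(\lambda^{-1/2})$ for $\lambda>0$.
\end{theorem}
\begin{proof}
Put $A:=\lambda-\Delta_\sigma$, $R:=\lambda^{-1/2}$ and $J:=J(R)$.

\emph{Step 1: the upper bound.} Let $f\in H^1(\Sigma_\omega)$ be bounded and let $u\in\Sch_\sigma$. The resolvent $(z-A)^{-1}$ acts on $u$ with the symbol $(z-\lambda-|\xi|^2)^{-1}$. By Fubini's theorem and Cauchy's formula, $f(A)u=m(D)u$ with $m(\xi)=f(\lambda+|\xi|^2)$. Cauchy's estimates give $|s^jf^{(j)}(s)|\lesssim_j\|f\|_\infty$ for $s>0$, and hence
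\[
|\partial^\alpha m(\xi)|\lesssim_\alpha\|f\|_\infty(R^{-1}+|\xi|)^{-|\alpha|} .
\]
Lemma \ref{lem:symbols}(ii), Theorem \ref{thm:mult}, \eqref{eq:Theta1} and density yield $C_\omega(\lambda)\lesssim\Psi(R)$.

\emph{Step 2: the lower bound.} The functions $f_N(z)=e^{-z/N}-e^{-Nz}$ are bounded by $2$ on $\Sigma_\omega$, and $f_N(A)\to I$ strongly. So $C_\omega(\lambda)\ge\frac12$, and we may assume that $\lambda\le1$. By Lemma \ref{lem:1d} we may also take $d=1$ and $X=\CC$.

Since $\Omega$ in \eqref{eq:kernel} is continuous and positive at the origin, there is an integer $\nu\ge1$ such that
\[
H_t(x,y)-H_{4t}(x,y)\gtrsim(xy)^\sigma t^{-\frac12-\sigma},\qquad0<x,y\le2^{1-\nu}\sqrt t .
\]
Let $\varphi(z):=e^{-z}-e^{-4z}$ and $t_l:=4^{l+\nu}$. The kernel of $\varphi(tA)$ is
\[
e^{-\lambda t}H_t-e^{-4\lambda t}H_{4t}\ge e^{-\lambda t}(H_t-H_{4t}).
\]
As $\lambda t_l\le4^\nu$ for $l\le J$, it follows that
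\begin{equation}\label{eq:LP}
\langle\varphi(t_lA)e_n,e_i^*\rangle\gtrsim\frac{P_iQ_n}{P_lQ_l},\qquad0\le i,n\le l\le J .
\end{equation}
Let $\eps_0,\dots,\eps_J$ be independent random signs and put $f_\eps:=\sum_{l=0}^J\eps_l\varphi(t_l\cdot)$. Since $|\varphi(z)|\lesssim\min\{|z|,|z|^{-1}\}$ on $\Sigma_\omega$, we have $f_\eps\in H^1(\Sigma_\omega)$ and $\|f_\eps\|_\infty\lesssim1$.

Fix $0\le j\le J$ and nonnegative sequences $b,c$ with $\|b\|_{\ell^p}=\|c\|_{\ell^{p'}}=1$. By \eqref{eq:test} and \eqref{eq:LP},
\begin{align*}
C_\omega(\lambda)&\gtrsim\mathbb E\Big\langle f_\eps(A)\sum_{n=0}^jb_ne_n,\sum_{i=j}^J\eps_ic_ie_i^*\Big\rangle\gtrsim\sum_{i=j}^J\frac{c_i}{Q_i}\sum_{n=0}^jb_nQ_n,\\
C_\omega(\lambda)&\gtrsim\mathbb E\Big\langle f_\eps(A)\sum_{n=j}^J\eps_nb_ne_n,\sum_{i=0}^jc_ie_i^*\Big\rangle\gtrsim\sum_{i=0}^jc_iP_i\sum_{n=j}^J\frac{b_n}{P_n}.
\end{align*}
Here the expectation selects $l=i$ in the first line and $l=n$ in the second. Optimising over $b$, $c$ and $j$ and using \eqref{eq:Psi} gives $C_\omega(\lambda)\gtrsim\Psi(R)$.
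\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Proposition \ref{prop:gen} and Theorem \ref{thm:calc} show that (i) implies (iv). Clearly (iv) implies (ii) and (iii), and each of these implies (i) by Proposition \ref{prop:nec}. The estimates \eqref{eq:sharp} are contained in Propositions \ref{prop:gen} and \ref{prop:large} and Theorem \ref{thm:calc}. It remains to treat $\lambda=0$.

If $-\Delta_\sigma$ has a bounded calculus of angle $0$, then the semigroup is bounded. If the semigroup is bounded, then so is $\Phi$. Both factors in \eqref{eq:Phi} are at least $1$, so both are bounded. By Lemma \ref{lem:geom} there is an $\eps>0$ with
\begin{equation}\label{eq:PQ}
P_n/P_i+Q_n/Q_i\lesssim2^{\eps(n-i)},\qquad0\le n\le i .
\end{equation}
The existence of such an $\eps$ is a restatement of \eqref{eq:infty}.

Conversely, \eqref{eq:PQ} implies that $\Phi$ and $\Psi$ are bounded. By Proposition \ref{prop:gen}, $T_\sigma$ is then bounded on every $\Sigma_\eta$ with $\eta<\frac\pi2$. For $u\in\Sch_\sigma$ we have $T_\sigma(t)u\to0$ in $\mathcal D'(\RRdh;X)$ as $t\to\infty$. By density this holds for all $u\in W^{k,p}_\sigma(w)$, so $\Delta_\sigma$ is injective. Its range is dense because the space is reflexive \cite[Proposition 10.1.9]{HNVW17}. Hence $-\Delta_\sigma$ is sectorial of angle $0$. For bounded $f\in H^1(\Sigma_\omega)$, dominated convergence in the Cauchy integral gives $f(\lambda-\Delta_\sigma)\to f(-\Delta_\sigma)$ as $\lambda\downarrow0$. Thus $\|f(-\Delta_\sigma)\|\lesssim\|f\|_\infty$ by Theorem \ref{thm:calc}.
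\end{proof}

\section{Power weights}\label{sec:power}

We now evaluate $\Phi$, $\Psi$ and $\Theta$ for $w_\gamma$, and then treat the remaining values of $\gamma$ and $k$.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Here $V_n\eqsim2^{na}$. So $P_n$ grows geometrically and $Q_n\eqsim2^{n(1+\sigma-a)}$. By \eqref{eq:Phi} and \eqref{eq:Psi}, both $\Phi(R)$ and $\Psi(R)$ are comparable to $1$ if $a<1+\sigma$, and to $2^{J(a-1-\sigma)}$ if $a>1+\sigma$. If $a=1+\sigma$, then
\[
\Phi(R)\eqsim(J+1)^{1/p'},\qquad\Psi(R)\eqsim\max_{0\le j\le J}(J-j+1)^{1/p}(j+1)^{1/p'}\eqsim J+1 .
\]
In all cases $\Phi(t^{1/2})\eqsim g(t)$.

(i) Everything except the resolvent estimate now follows from Theorem \ref{thm:general}. For the resolvent we use
\[
\lambda(\lambda-\Delta_\sigma)^{-1}=\int_0^\infty e^{-s}T_\sigma(s/\lambda)\dd s .
\]
The upper bound follows since $g(s/\lambda)\lesssim(1+s)^Cg(1/\lambda)$ for some $C$. By positivity of the kernel, \eqref{eq:entries} with $R=\lambda^{-1/2}$ also holds for $\lambda(\lambda-\Delta_\sigma)^{-1}$. The lower bound then follows as in Proposition \ref{prop:large}.

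(ii) In this case $a=\ell+1$ for some $\ell\in\Lambda$, and the other elements of $\Lambda$ contribute $O(1)$ to $\Theta$. For this $\ell$ we have $y^{\ell p'}w'(y)=y^{-(\ell+1)p}w(y)=1/y$. Hence every $h$ as in \eqref{eq:Theta} satisfies
\[
\Big\|\int_0^ry^\ell h\dd y\Big\|=\Big\|\int_r^8y^\ell h\dd y\Big\|\le\log(8/r)^{1/p'}\|h\|_{L^p((0,8),w;Y)} .
\]
Consequently,
\[
\Theta(R,R)^p\lesssim1+\int_0^8\Big(\frac{rR}{(r+R)^2}\Big)^p\log(8/r)^{p-1}\frac{\mathrm dr}r\lesssim\log(2+1/R)^{p-1},
\]
and Theorem \ref{thm:mult} gives the upper bound. In Lemma \ref{lem:small} we have $z_n\eqsim1$, so $1+\|T_\sigma(t)\|\gtrsim|i|^{1/p'}$ for $4^i\le t\le4^{i+1}\le1$. Together with Proposition \ref{prop:large}, this gives the lower bound.

(iii) For $\ell=k+\sigma$ the series $\sum_{n\le i}z_n$ diverges. Lemma \ref{lem:small} therefore gives $\|T_\sigma(t)\|=\infty$ for $t\le1$. Dilations are isomorphisms of $W^{k,p}(w_\gamma)$, so the same holds for all $t>0$.

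The final assertion follows from Theorem \ref{thm:general}.
\end{proof}

For $\gamma<p-1$ put $\gamma':=\gamma(1-p')>-1$. Define $W^{-k,p}_\sigma(\RRdh,w_\gamma;X)$ as the dual of $W^{k,p'}_\sigma(\RRdh,w_{\gamma'};X')$, and define $T_\sigma$ and $\Delta_\sigma$ on it as adjoints. This is consistent with \eqref{eq:T}, because the kernel is symmetric.

\begin{corollary}[The remaining exponents]\label{cor:rest}\leavevmode
\begin{enumerate}[(i)]
\item Let $\gamma<p-1$ and $a=\frac{\gamma+1}p$. Then Theorem \ref{thm:power} holds on $W^{-k,p}_\sigma(\RRdh,w_\gamma;X)$, with $a$ replaced by $1-a$ and $p'$ by $p$.
\item Let $\gamma\le-1$ and $k\ge\sigma$. Then there is no $t>0$ for which $T_\sigma(t)$ maps $\Cc(\RRdh;X)$ into $W^{k,p}(w_\gamma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), note that $X'$ is UMD and $(\gamma'+1)/p'=1-a$. On reflexive spaces, all assertions of Theorem \ref{thm:power} pass to adjoints.

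For (ii), take a scalar test function $u\ge0$ with $u\ne0$. Then $\partial_1^\sigma T_\sigma(t)u$ is continuous and strictly positive on the boundary, where $w_\gamma$ is not locally integrable.
\end{proof}

For $\gamma\le-1$ and $k\in\NN_0$, the only case not covered by (ii) is $k=0$, $\sigma=1$. There (i) gives the condition $\gamma>-p-1$, known from \cite{LV}. For the Dirichlet Laplacian on $W^{-1,p}$, which \cite{LLRV} treats for $-1<\gamma<p-1$, part (i) gives the range $\gamma\in(-2p-1,p-1)\setminus\{-1\}$.

\end{document}
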